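\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Fibgon}{\mathrm{Fibgon}}
\newcommand{\Fibgen}{\mathrm{Fibgen}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\title{Exponential bounds for birational invariants of hyper-Kähler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the degree of irrationality, the fibering gonality and the fibering genus of a projective hyper-Kähler manifold depend on its dimension $2n$. Polarizations on manifolds of $K3^{[n]}$ type have degree at least $n^n$. We nevertheless find locally complete families, of unbounded dimension, whose very general members are birational to hypersurfaces of degree at most $c^n$, for an absolute constant $c$. For the Hilbert scheme of $n$ points on any projective $K3$ surface, we bound the three invariants by $2^{n+O(\sqrt n)}$. We also show that for these Hilbert schemes the analogue of the degree of irrationality for zero-cycles is exactly $n+1$.
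\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold. Its degree of irrationality $\Irr(X)$ is the least degree of a generically finite dominant rational map from $X$ to a projective space~\cite{BDELU}. Voisin~\cite{Voisin} added two invariants attached to the rational fibrations of $X$ into curves. The least gonality of a general fiber of such a fibration is the fibering gonality $\Fibgon(X)$, and the least geometric genus is the fibering genus $\Fibgen(X)$. If $X$ is birational to a hypersurface of degree $D$, then linear projections give
\begin{equation}\label{Projection}
\Fibgon(X)\leq \Irr(X)\leq D,\qquad \Fibgen(X)\leq D^2/2 .
\end{equation}

For a hyper-Kähler manifold of dimension $2n$, one would like to know the order of growth of these invariants in $n$. Holomorphic forms give linear lower bounds.

\begin{thm}[Alzati--Pirola~\cite{AP}, Voisin~\cite{Voisin}, Bai~\cite{Bai}]\label{Known}
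Let $X$ be a projective hyper-Kähler manifold of dimension $2n$. Then $\Irr(X)\geq n+1$. If $H^2(X,\mathbb Q)_{tr}$ has dimension $b\geq5$ and maximal Mumford--Tate group, then
\[\Fibgen(X)\geq\min\left\{n+\left\lceil\tfrac{-1+\sqrt{8n-7}}2\right\rceil,\ 2^{\lfloor (b-3)/2\rfloor}\right\}.\]
\end{thm}

The upper bounds provided by projective embeddings are of a very different size. By the Fujiki relation, every big and nef line bundle $L$ on a manifold of $K3^{[n]}$ type satisfies
\begin{equation}\label{Fujiki}
L^{2n}\geq \frac{(2n)!}{n!}\geq n^n .
\end{equation}
When the Picard number is $1$, there is neither a Lagrangian fibration nor a product structure from which to build smaller maps, and we know of no earlier exponential bound in unbounded dimension. Our main result gives one.

\begin{thm}\label{Main}
There is an absolute constant $c$ with the following property. For every $j\geq 1$, put $n=3j^2+3j+2$. There is a locally complete family of polarized hyper-Kähler manifolds of $K3^{[n]}$ type whose very general member $X$, which has Picard number $1$, is birational to a hypersurface of degree at most $c^n$. In particular,
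\[\Fibgon(X)\leq\Irr(X)\leq c^n,\qquad \Fibgen(X)\leq c^{2n}.\]
\end{thm}

It follows that none of the three invariants is bounded below, uniformly in the dimension, by a positive power of the degree of the primitive polarization. This holds already for very general polarized manifolds of $K3^{[n]}$ type.

The manifolds in Theorem~\ref{Main} are among the moduli spaces attached to a cubic fourfold in~\cite{BLMNPS}. We show that their general points are sheaves presented by matrices of size $O(\sqrt n)$. These matrices form a variety of exponential degree. The difficulty is to take the quotient by changes of bases without losing this bound: using $2n$ invariant functions, each of degree a power of $n$, would bring back the order of magnitude (\ref{Fujiki}). Instead, we obtain canonical flags by transporting covectors along closed chains of lines in the cubic. These flags reduce the problem to a quotient by a triangular group, which has a linear slice.

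Our second result concerns Hilbert schemes of points, for which the base of the exponential can be made explicit. Symmetric powers of $\PP^2$ are rational, so $\Irr(S^{[n]})\leq\Irr(S)^n$ for every surface $S$. For a $K3$ surface of degree $2d-2$, Stapleton's bound $\Irr(S)=O(\sqrt d)$~\cite{Stapleton} then gives a base of order $\sqrt d$. We show that the base can be taken to be $2$, whatever the surface. Put
\[B(\gamma,n)=\sum_{i=0}^n\binom{\gamma}{i}\leq 2^\gamma .\]

\begin{thm}\label{Hilbert}
(i) For every smooth projective surface $S$, the three invariants of $S^{[n]}$ are at most $2^{n+O(\sqrt n)}$, where the implied constant depends on $S$.\\
(ii) Let $S$ be a $K3$ surface whose Picard group is generated by an ample line bundle of degree $2d-2$. For $n\geq1$, put $\gamma=n+\lfloor 9\sqrt n+3\sqrt d\rfloor$. Then
\[\Irr(S^{[n]})\leq B(\gamma,n),\qquad \Fibgen(S^{[n]})\leq 2n\gamma\, B(\gamma,n).\]
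\end{thm}

For $n=1$, the first bound in (ii) has Stapleton's order $\sqrt d$. Both bounds are at most $2^{(1+o(1))n}$ as soon as $n/\sqrt d\to\infty$. The proof combines Stapleton's use of a multiple base point with a count of secant spaces to curves. The closest earlier work is that of Moretti and Rojas~\cite{MR}, who bound the degree of irrationality of Jacobians by means of Picard bundles.

Our third result concerns the lower bound $n+1$. Let $\Cyc(X)$ be the least integer $k$ for which there is a class $z\in\CH_0(X)$ such that a general point of $X$ occurs in an effective cycle of degree $k$ and class $z$. The fibers of a map to projective space are rationally equivalent, so $\Cyc(X)\leq \Irr(X)$. The trace argument of Alzati and Pirola really bounds $\Cyc(X)$, and in this form it is sharp in every dimension.

\begin{thm}\label{Cycles}
For every projective $K3$ surface $S$ and every $n\geq 1$, we have $\Cyc(S^{[n]})=n+1$.
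\end{thm}

These results do not determine the order of growth of the three invariants, since we prove no superlinear lower bound. Theorem~\ref{Cycles} shows that such a bound for $\Irr(S^{[n]})$ must use more than the rational equivalence of the fibers. We also prove no lower bound in terms of the degree of the polarization, which is the subject of the conjecture of~\cite{BDELU} discussed in~\cite{Bai}.

The article is organized as follows. Section~\ref{Sheaves} constructs the sheaves needed for Theorem~\ref{Main}, and Section~\ref{Models} proves that theorem. Theorems~\ref{Hilbert} and~\ref{Cycles} are proved in Sections~\ref{SectionHilbert} and~\ref{SectionCycles}.

\section{Some moduli spaces of sheaves on a cubic fourfold}\label{Sheaves}

Let $Y=\{f=0\}\subset\PP^5$ be a very general cubic fourfold. Its Kuznetsov component $\Ku(Y)\subset D^b(Y)$ consists of the objects $E$ with $H^*(Y,E(-i))=0$ for $i=0,1,2$. Its Serre functor is the shift by $2$. Its numerical Grothendieck group, with the pairing $(u,v)=-\chi(u,v)$, is the lattice $A_2$.

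Let $\ell\subset Y$ be a line. Let $C$ be a smooth twisted cubic on a smooth cubic surface $\Sigma=Y\cap\PP^3$, let $H$ be the hyperplane class, and put $Q_C=\cO_\Sigma(2H-C)$. The sheaves $\mathcal I_\ell(1)$ and $Q_C$ are generated by their global sections. Following~\cite{KM,LLMS}, we set
\[F_\ell=\ker\big(\cO_Y^4\to\mathcal I_\ell(1)\big),\qquad F_C=\ker\big(\cO_Y^3\to Q_C\big).\]
These sheaves have rank $3$ and belong to $\Ku(Y)$. We use the following results.

\begin{thm}[\cite{BLMS,BLMNPS,LPZ}]\label{Moduli}
There is a Bridgeland stability condition on $\Ku(Y)$ with the following properties.\\
(i) Stability is an open condition in families. For $v\in A_2$ primitive, the moduli space $M(v)$ of stable objects of class $v$ is a projective hyper-Kähler manifold of $K3^{[n]}$ type, with $2n=v^2+2$, and it has Picard number $1$. As $Y$ varies, these manifolds form a locally complete polarized family.\\
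(ii) The sheaves $F_C$ and $F_\ell$ are stable. Their classes $a$ and $b$ form a basis of $A_2$, with $a^2=6$, $b^2=2$ and $(a,b)=3$.
\end{thm}

Part (i) is in~\cite[Section 29]{BLMNPS}. The stability of $F_\ell$ is in~\cite[Appendix A]{BLMS}, and that of $F_C$ is in~\cite{LPZ}. The manifolds of Theorem~\ref{Main} are
\[M_j=M(ja+b),\qquad \dim M_j=2(3j^2+3j+2).\]
The sheaves $F_\ell$ and $F_C$, for all $Y$, form bounded families. We fix integers $m,p\geq 1$, independent of $j$ and $Y$, such that each of these sheaves $F$ is $m$-regular and has $h^0(F(m))\leq p$.

\begin{prop}\label{GeneralSheaf}
A dense open subset $M_j^\circ\subset M_j$ parametrizes torsion-free $m$-regular sheaves $E$ of rank $\rho=3j+3$ such that:\\
(a) the restriction of $E$ to a general line of $Y$ is $\cO^{\rho-1}\oplus\cO(-1)$;\\
(b) every nonzero subsheaf of $E$ has negative degree;\\
(c) no nonzero section of $E(m)$ vanishes at $p$ general points of $Y$.
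\end{prop}

All these conditions are open in flat families. For (b), this is the semicontinuity of the maximal slope, see~\cite[Section 2.3]{HL}. Since $M_j$ is irreducible, it is enough to construct one stable object with these properties. We write $\varphi$ for the phase of a stable object.

\begin{lmm}\label{Phases}
The phases $\varphi(F_\ell)$ and $\varphi(F_C)$ do not depend on $\ell$ or $C$, and $\varphi(F_\ell)<\varphi(F_C)<\varphi(F_\ell)+1$. Moreover $\Ext^1(F_C,F_\ell)\neq0$.
\end{lmm}
\begin{proof}
By Serre duality, two sheaves in $\Ku(Y)$ have Ext groups only in degrees $0,1,2$. Since $\chi(F_C,F_\ell)=-3$, both $\Ext^1(F_C,F_\ell)$ and $\Ext^1(F_\ell,F_C)$ are nonzero. Hence $|\varphi(F_\ell)-\varphi(F_C)|<1$ for all $\ell$ and $C$. The class determines the phase modulo $2$, so the phases are independent of $\ell$ and $C$.

Now choose for $\ell$ one of the six lines of $\Sigma$ disjoint from $C$. Then $H+\ell-C$ is the class of a line on $\Sigma$, so we have morphisms
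\[\mathcal I_\ell(1)\to\cO_\Sigma(H-\ell)\to Q_C .\]
Their composition has rank $2$ on global sections. The induced map $\cO_Y^4\to\cO_Y^3$ therefore does not vanish on the rank $3$ subsheaf $F_\ell$. Thus $\Hom(F_\ell,F_C)\neq0$, and $\varphi(F_\ell)<\varphi(F_C)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{GeneralSheaf}]
Choose twisted cubics $C_1,\dots,C_j$ on distinct smooth cubic surfaces $\Sigma_1,\dots,\Sigma_j$, and a line $\ell$ disjoint from these surfaces. Nonzero classes $e_i\in\Ext^1(F_{C_i},F_\ell)$ define an extension
\begin{equation}\label{Extension}
0\to F_\ell\to E\to F_{C_1}\oplus\dots\oplus F_{C_j}\to0 .
\end{equation}
The sheaf $E$ is torsion-free and $m$-regular, and it satisfies (c), because its factors do. On a general line, $F_\ell$ restricts to $\cO^2\oplus\cO(-1)$ and the $F_{C_i}$ are trivial. The extension splits there, which gives (a).

\emph{Stability.} We use an extension argument as in~\cite{LLPZ}. Let $E_i\subset E$ be the inverse image of the first $i$ summands, so that $E_0=F_\ell$. Assume that $E_{i-1}$ is stable. The $F_{C_k}$ are pairwise non-isomorphic stable objects of the same phase, so there are no nonzero maps between them. Hence $\Ext^1(F_{C_i},F_\ell)$ injects into $\Ext^1(F_{C_i},E_{i-1})$, and the sequence
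\[0\to E_{i-1}\to E_i\to F_{C_i}\to0\]
does not split.

The Harder--Narasimhan factors of $E_i$ have phases in $[\varphi(E_{i-1}),\varphi(F_{C_i})]$, an interval of positive length less than $1$. Their classes are therefore nonnegative combinations of $(i-1)a+b$ and $a$. The coefficients are integers, since these two classes form a basis of $A_2$. If $E_i$ were not semistable, its first factor would have class $a$. It would then map isomorphically onto $F_{C_i}$ and split the sequence. So $E_i$ is semistable, and it is stable because its class is primitive. By induction $E$ is stable.

\emph{Reflexivity.} Since $H^*(Y,F_\ell)=0$ and $F_\ell$ is locally free along $\Sigma_i$, we have
\[\Ext^1(F_{C_i},F_\ell)=\Ext^2(Q_{C_i},F_\ell)=H^0\big(\mathcal Ext^2(Q_{C_i},F_\ell)\big)=H^0\big(\mathcal Ext^1(F_{C_i},F_\ell)\big),\]
and the last sheaf is a vector bundle on $\Sigma_i$. So $e_i$ is nonzero at the generic point $\eta$ of $\Sigma_i$. The local ring $(R,\mathfrak m)$ of $Y$ at $\eta$ is regular of dimension $2$. At $\eta$, the sequence (\ref{Extension}) is a nontrivial extension of $R^{3j-1}\oplus\mathfrak m$ by $R^3$. As $\Ext^1_R(\mathfrak m,R)=R/\mathfrak m$, we get $\Ext^1_R(E_\eta,R)=0$, and $E_\eta$ is free.

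On the other hand $F_\ell$ is reflexive, so (\ref{Extension}) embeds $E^{\vee\vee}/E$ in $\bigoplus Q_{C_i}$. This subsheaf vanishes at the generic point of each $\Sigma_i$, hence it is zero. Thus $E$ is reflexive.

\emph{Property (b).} A subsheaf of a trivial bundle has degree at most $0$, and if the degree is $0$ then its double dual is trivial. Since $F_\ell$ is reflexive and has no sections, its nonzero subsheaves have negative degree. A nonzero subsheaf $E'\subset E$ of degree at least $0$ must therefore meet $F_\ell$ trivially. It then embeds in $\cO_Y^{3j}$ and has degree $0$. So $E'^{\vee\vee}\subset E$ is trivial, which contradicts $H^0(Y,E)=0$.
\end{proof}

\section{Birational models of exponential degree}\label{Models}

In this section we prove Theorem~\ref{Main}. All implied constants are independent of $j$ and $Y$.

\subsection{Degrees and presentations}

Let $x=(x_1,\dots,x_N)$ be a tuple of elements of a field extension of $\CC$. We denote by $\deg(x)$ the degree of the variety $\mathrm{Spec}\,\CC[x]\subset\mathbb A^N$. Deleting entries does not increase this degree, and adjoining independent indeterminates does not change it. We will use Bézout's inequality~\cite[Example 12.3.1]{Fulton} in the manner of Strassen's degree bound~\cite{Strassen}.

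\begin{lmm}\label{Bezout}
Let $y=(y_1,\dots,y_l)$ be the unique solution of a system of linear equations over $\CC(x)$. Assume that these equations are polynomials of total degree at most $2$ in $(x,y)$. Then $\deg(x,y)\leq2^l\deg(x)$.
\end{lmm}
\begin{proof}
Choose $l$ of the equations with nonzero determinant. The variety $\mathrm{Spec}\,\CC[x,y]$ is an irreducible component of the intersection of $\mathrm{Spec}\,\CC[x]\times\mathbb A^l$ with these $l$ hypersurfaces.
\end{proof}

Let $E\in M_j^\circ$. The $0$-regular sheaf $E(m)$ has a canonical resolution on $\PP^5$~\cite[\S8]{Quillen}:
\begin{equation}\label{Resolution}
0\to W_5\otimes\cO(-5)\xrightarrow{d_5}\cdots\to W_1\otimes\cO(-1)\xrightarrow{d_1}W_0\otimes\cO\to E(m)\to0 .
\end{equation}
The dimensions of the $W_i$ are linear functions of the Hilbert polynomial of $E$, so they are $O(j)$. In any resolution of this shape, $W_0=H^0(E(m))$ and $W_1$ is the kernel of $W_0\otimes H^0(\cO(1))\to H^0(E(m+1))$. Hence $E$ determines
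\[d:=d_1=(d^{(0)},\dots,d^{(5)})\in\Hom(W_1,W_0)^6\]
up to the action of $G=\mathrm{GL}(W_0)\times\mathrm{GL}(W_1)$. From now on the $W_i$ are fixed vector spaces with chosen bases.

\begin{lmm}\label{Presentations}
There is a $G$-stable irreducible locally closed subvariety $\mathcal V\subset\Hom(W_1,W_0)^6$, whose closure has degree $2^{O(j^2)}$, such that $d\mapsto\mathrm{coker}(d)(-m)$ is a dominant morphism $\mathcal V\to M_j^\circ$ whose nonempty fibers are $G$-orbits.
\end{lmm}
\begin{proof}
Let $\mathcal Z$ be the variety of tuples $(d_1,\dots,d_5,h)$, where the $d_i$ are matrices of linear forms as in (\ref{Resolution}) and $h$ is a matrix of quadratic forms, subject to
\[d_id_{i+1}=0,\qquad d_1h=f\cdot\mathrm{id}_{W_0}.\]
It is defined by equations of degree at most $2$ in $O(j^2)$ variables, so its components have degree $2^{O(j^2)}$.

The locus where the complex is a resolution of $\mathrm{coker}(d_1)$ is open, and over it the cokernels form a flat family of sheaves on $Y$. Let $\mathcal Z^\circ$ be the further open subset where $\mathrm{coker}(d_1)(-m)\in M_j^\circ$. It surjects onto $M_j^\circ$. Indeed, (\ref{Resolution}) twisted by $\cO(3)$ remains exact on global sections at $W_0$, and this provides $h$.

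Take a component of $\mathcal Z^\circ$ that dominates $M_j^\circ$. It is $G$-stable because $G$ is connected. Its projection to $\Hom(W_1,W_0)^6$ is constructible, and a small enough $G$-stable dense open subset $\mathcal V$ of this projection has the required properties.
\end{proof}

\subsection{Transport along chains of lines}

In this subsection the ground field is any algebraically closed extension of $\CC$, and $E$ is a torsion-free sheaf on $Y$ satisfying (a) and (b) of Proposition~\ref{GeneralSheaf}. We call a line \emph{good} if $E$ is locally free along it and $E^\vee$ restricts to $\cO^{\rho-1}\oplus\cO(1)$. A \emph{good chain} of length $s$ is a sequence of points $z_0,\dots,z_s$ such that $z_{t-1}$ and $z_t$ are distinct and span a good line $\ell_t$, for each $t$. A \emph{section along the chain} is a collection of sections of the bundles $E^\vee|_{\ell_t}$ in which consecutive sections agree at $z_t$.

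The sections along a good chain form a space of dimension $\rho+s$. Every covector at either end extends to such a section.

\begin{lmm}\label{TwoLines}
Two general points of $Y$ are joined by a good chain of length $2$.
\end{lmm}
\begin{proof}
The lines through a general point sweep out a surface cut in $Y$ by a hyperplane and a quadric. Two such surfaces meet, so two general points $y,z$ are joined by a chain of two lines. The lines which are not good form a family of dimension at most $3$, so only finitely many of them pass through $y$. The lines meeting a given line form a surface in the Fano variety, and so they sweep out a proper subvariety of $Y$. Hence for general $z$ the line of the chain through $y$ is good. By symmetry, so is the other one.
\end{proof}

The next lemma is the key point. It says that no proper subspace of a fiber of $E^\vee$ is preserved by transport along short loops.

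\begin{lmm}\label{Transport}
For a general point $y\in Y$ and every proper subspace $A\subset E_y^\vee$, there are a good chain of length at most $5$ from $y$ to $y$ and a section along it whose final value lies in $A$ and whose initial value does not.
\end{lmm}
\begin{proof}
Take $y$ such that the constructible set $U$ of points joined to $y$ by a good chain of length $2$ is dense. Suppose that the conclusion fails for $A$. Since chains can be reversed, this means:
\begin{itemize}
\item[$(*)$] along a good chain of length at most $5$ from $y$ to $y$, a section has its initial value in $A$ if and only if it has its final value in $A$.
\end{itemize}

For $z\in U$, choose a good chain of length $2$ from $y$ to $z$. Let $A_z\subset E_z^\vee$ be the space of final values of the sections whose initial value is in $A$. By $(*)$ for length $4$, any extension of an element of $A_z$, along any good chain of length $2$ back to $y$, ends in $A$. It follows that $A_z$ does not depend on the chain, and that $A_z\neq E_z^\vee$. The union of the $A_z$ is constructible. Hence, over a dense open set, the $A_z$ are the fibers of a saturated subsheaf $\mathcal A\subset E^\vee$. The quotient $\mathcal Q=E^\vee/\mathcal A$ has positive rank.

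Let $\ell$ be a general line. It is good, and $\mathcal Q$ is locally free along it. For general $z\in\ell$, let $P_z\subset H^0(E^\vee|_\ell)$ be the space of sections whose value at $z$ lies in $A_z$. Let $z'\in\ell$ be a second general point, and apply $(*)$ to a chain of length $5$ going from $y$ to $z$, then along $\ell$ to $z'$, and then back to $y$. We get $P_z=P_{z'}$. Call this space $P$.

The sections in $P$ map to zero in $\mathcal Q|_\ell$, and the codimension of $P$ is the rank of $\mathcal Q$. So $\mathcal Q|_\ell$ is generated by as many sections as its rank, and is therefore trivial. Thus $\mathcal Q^\vee\cap E$ is a nonzero subsheaf of $E$ of degree $0$, contradicting (b).
\end{proof}

\subsection{Canonical flags}

Let $K=\CC(\mathcal V)$, let $d$ be the generic point of $\mathcal V$, and let $E$ be the corresponding sheaf on $Y_K$. We call a flag in $W_0^\vee\otimes K$ or $W_1^\vee\otimes K$ \emph{canonical} if the rational map from $\mathcal V$ to the flag variety that it defines is $G$-equivariant. This is the case for any flag constructed intrinsically from $E$ and from points and lines of $Y$ defined over $\CC$.

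\begin{prop}\label{Flags}
There are invertible matrices $P_0,P_1$ over $K$, whose successive rows span canonical complete flags of $W_0^\vee\otimes K$ and $W_1^\vee\otimes K$, such that $\deg(d,P_0,P_1)\leq2^{O(j^2)}$.
\end{prop}
\begin{proof}
We represent points of $Y(\CC)$ by vectors of $\CC^6$. Then $E_y^\vee=\{\xi\in W_0^\vee\otimes K:\xi\, d(y)=0\}$. A section of $E^\vee$ on the good line through $z$ and $z'$ is a form $\xi(\lambda,\mu)$ of degree $m$, with values in $W_0^\vee\otimes K$, such that
\begin{equation}\label{SectionOnLine}
\xi(\lambda,\mu)\,d(\lambda z+\mu z')=0 .
\end{equation}
This is a system in $O(j)$ unknowns, bilinear in these unknowns and in $d$.

Fix a general $y\in Y(\CC)$. We construct a basis $\xi_1,\dots,\xi_\rho$ of $E_y^\vee$ which spans a canonical flag. Suppose that $\xi_1,\dots,\xi_i$ have been constructed, with $0\leq i<\rho$, and let $A$ be their span. Lemma~\ref{Transport} gives a chain $y=z_0,\dots,z_s=y$ over $\overline K$, with $s\leq5$. The chains with the property stated in that lemma form an open subset of the variety of closed chains of $s$ lines at $y$. This variety is defined over $\CC$, so we may take our chain to be defined over $\CC$.

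Define spaces of sections along the chain as follows.
\begin{itemize}
\item For $0\leq t\leq s$, let $\Gamma_t$ be the space of sections which vanish at $z_t$ and on $\ell_{t+1},\dots,\ell_s$.
\item For $1\leq q\leq i$, let $\Gamma_{s+q}$ be the space of sections whose final value lies in $\langle\xi_1,\dots,\xi_q\rangle$.
\end{itemize}
These spaces are nested, they are intrinsically defined, and $\dim\Gamma_t=t$ for $0\leq t\leq s+i$. By the choice of the chain, there is a least $t$ such that the initial values of $\Gamma_t$ do not all lie in $A$. Together with $A$, these values span a canonical subspace $A^+$ of dimension $i+1$.

The space $\Gamma_t$ is the solution space of a homogeneous linear system in $O(j)$ unknowns. The unknowns are the coefficients of at most five forms as in (\ref{SectionOnLine}), together with the coordinates of the final value in terms of $\xi_1,\dots,\xi_q$. The coefficients of the system have degree at most $1$ in $(d,\xi_1,\dots,\xi_i)$. Setting one free variable equal to $1$ and the others to $0$ gives a basis of $\Gamma_t$, and some element of this basis has initial value $\xi_{i+1}\in A^+\setminus A$. By Lemma~\ref{Bezout}, adjoining $\xi_{i+1}$ to all the data constructed so far multiplies the degree by at most $2^{O(j)}$.

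We carry out this construction at $p$ general points of $Y(\CC)$. This takes $p\rho=O(j)$ steps, so by Lemma~\ref{Presentations} the total degree is $2^{O(j^2)}$. By Proposition~\ref{GeneralSheaf}(c), the $p\rho$ covectors obtained span $W_0^\vee\otimes K$. We list them point by point and discard each one which depends on its predecessors. The remaining ones, $\eta_1,\eta_2,\dots$, span a canonical complete flag and form the rows of $P_0$.

Since $W_1\to W_0^{\oplus6}$ is injective, the covectors $\eta_id^{(k)}$ span $W_1^\vee\otimes K$. We list them in the lexicographic order of $(i,k)$, so that each initial segment has a canonical span. Discarding the dependent ones gives $P_1$. This adds $O(j^2)$ entries, each of them quadratic in the previous data, and Lemma~\ref{Bezout} applies once more.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}

Let $T\subset G$ be the group of pairs of invertible lower triangular matrices. We shrink $\mathcal V$, keeping it $G$-stable, so that the two canonical flags are defined at all its points. Let $\mathcal U\subset\mathcal V$ be the locus where they are the standard flags. Each $G$-orbit in $\mathcal V$ meets $\mathcal U$ in exactly one $T$-orbit. Hence $\mathcal U\to M_j$ is dominant, and its nonempty fibers are $T$-orbits.

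The variety $\mathcal U$ is irreducible, with generic point
\[d'=(t_0P_0)\,d\,(t_1P_1)^{-1},\]
where $t_0,t_1$ are triangular matrices of independent indeterminates. We adjoin successively $t_0P_0$, $t_1P_1$, and the solution $d'$ of $d'(t_1P_1)=(t_0P_0)d$. Proposition~\ref{Flags} and Lemma~\ref{Bezout} give
\begin{equation}\label{DegreeU}
\deg\overline{\mathcal U}\leq2^{O(j^2)}.
\end{equation}
It remains to divide by $T$. The following lemma is a linear form of Rosenlicht's cross-section theorem~\cite{Rosenlicht}, proved in the spirit of Belitskii's reduction of matrices (see~\cite{Sergeichuk}).

\begin{lmm}\label{Slice}
There is an affine-linear subspace $\Lambda\subset\Hom(W_1,W_0)^6$ which meets a general $T$-orbit of $\mathcal U$ in exactly one point.
\end{lmm}
\begin{proof}
The space $\Hom(W_1,W_0)^6$ is a bimodule over the two algebras of triangular matrices. We can order the matrix entries $u_1,\dots,u_N$ so that each $\{u_1=\dots=u_i=0\}$ is a sub-bimodule. The stabilizer in $T$ of an element $\bar d$ of the corresponding quotient is $\{(t_0,t_1):t_0\bar d=\bar dt_1\}$. It is open in a vector space, hence irreducible.

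We construct affine-linear subspaces $\Lambda_i$, defined by equations in $u_1,\dots,u_i$, with the following property: for a general orbit $O$, the set $O\cap\Lambda_i$ is nonempty and $u_1,\dots,u_i$ are constant on it. Take for $\Lambda_0$ the whole space.

Given $\Lambda_i$, the set $O\cap\Lambda_i$ is a single orbit of one of the stabilizers above, so it is irreducible. Thus the function $u_{i+1}$ is either constant on it for general $O$, or takes on it all but finitely many values for general $O$. In the first case we put $\Lambda_{i+1}=\Lambda_i$. In the second case the pairs $(O,\alpha)$ such that the value $\alpha$ is taken form a dense constructible subset of $M_j\times\mathbb A^1$. We then put $\Lambda_{i+1}=\Lambda_i\cap\{u_{i+1}=\alpha\}$ for a general $\alpha\in\CC$. The subspace $\Lambda=\Lambda_N$ has the required property.
\end{proof}

Over a dense open subset of $M_j$, the morphism $\mathcal U\cap\Lambda\to M_j$ is bijective. So $M_j$ is birational to an irreducible component of $\overline{\mathcal U}\cap\Lambda$. By (\ref{DegreeU}) and Bézout's inequality, this component has degree at most $2^{O(j^2)}$. A general linear projection maps it birationally onto a hypersurface of no greater degree. Since $j^2\leq n$, Theorem~\ref{Main} follows from Theorem~\ref{Moduli}(i) and (\ref{Projection}).\hfill$\square$

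\begin{rmk}
The form $ja+b$ of the class ensures that only one summand of $E$ is nontrivial on a general line. This is why the spaces $\Gamma_t$ grow by one dimension at a time. We do not know whether the same bound holds for every primitive class in $A_2$.
\end{rmk}

\section{Hilbert schemes of points}\label{SectionHilbert}

\subsection{Symmetric products of curves}

The following proposition is close to the results of~\cite{MR} on Jacobians. We need it for all $n$ and over a field which is not algebraically closed, so we give a proof. It rests on the classical count of secant spaces to a curve.

\begin{prop}\label{Secants}
Let $C$ be a smooth projective geometrically connected curve of genus $\gamma\geq1$ over a field $k$ of characteristic $0$. Assume that $C$ carries a line bundle $N$ of degree $2n+\gamma-1$ with $H^1(C,N)=0$. Then there is a dominant $k$-rational map $C^{(n)}\dashrightarrow\PP^n_k$ of degree at most $B(\gamma,n)$, under which the inverse image of a general line has geometric genus at most $2n\gamma B(\gamma,n)$.
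\end{prop}
\begin{proof}
The space $V=H^0(C,N)$ has dimension $2n$. Let $\PP^{2n-1}$ be the space of its hyperplanes. Let $I_N$ be the variety of pairs $(D,\zeta)$, where $D\in C^{(n)}$ imposes $n$ independent conditions on $V$ and $\zeta$ is a hyperplane containing $H^0(N(-D))$. It is a $\PP^{n-1}$-bundle over a dense open subset of $C^{(n)}$. In characteristic $0$ we have $H^0(N(-2D))=0$ for general $D$. By Terracini's lemma, $I_N\to\PP^{2n-1}$ is dominant, hence generically finite.

Let $\Pi\subset\PP^{2n-1}$ be a general $k$-linear subspace of dimension $n$. Its inverse image in $I_N$ is irreducible by Bertini's theorem. It is birational to $C^{(n)}$, because $\Pi$ meets the span of a general $D$ in one point. This defines $C^{(n)}\dashrightarrow\Pi$. It remains to bound the degree of $I_N\to\PP^{2n-1}$ and the genus of the inverse image of a general line. For this we may assume $k$ algebraically closed.

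We may also assume that $N$ is general. Indeed, the maps $I_N\to\PP^{2n-1}$ form a family of maps between smooth varieties over the open set of nonspecial line bundles. A point where one of these maps is étale deforms with the map and with its image. So the degree can only drop at a special $N$. For the same reason, the inverse image of a general line is a component of a limit of the corresponding curves for general $N$, so its geometric genus can only drop.

For general $N$, every $D$ imposes independent conditions. Otherwise $K_C-N$ would be the difference of two effective divisors of degrees $\gamma-1-n$ and $n$, and such differences depend on at most $\gamma-1$ parameters. So $I_N=\PP(N^{[n]})$ is the projective bundle of quotients of the tautological bundle. With the usual classes $x$ and $\theta$ on $C^{(n)}$, we have~\cite[Chapters VII and VIII]{ACGH}
\[c(N^{[n]})=(1-x)^{-n}e^{\theta/(1-x)},\qquad K_{C^{(n)}}=\theta+(\gamma-n-1)x,\qquad \frac{\theta^ix^{n-i}}{i!}=\binom\gamma i .\]
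Let $h$ be the pull-back to $I_N$ of the hyperplane class. The push-forward $s_r$ of $h^{n-1+r}$ to $C^{(n)}$ is the part of degree $r$ of
\[c\big((N^{[n]})^\vee\big)^{-1}=\sum_i\frac{\theta^i}{i!}(1+x)^{n-i}.\]
Writing $B=B(\gamma,n)$, we find
\[s_n=B,\qquad xs_{n-1}=\sum_{i\leq n}(n-i)\binom\gamma i\leq nB,\qquad \theta s_{n-1}=\sum_{i\leq n}(n-i)(\gamma-i)\binom\gamma i\leq n\gamma B .\]
Thus the degree is $B$. The ramification divisor has class $K_{I_N}+2nh=nh+2\theta+(\gamma-1)x$, and its product with $h^{2n-2}$ is at most $3n\gamma B$. The bound on the genus follows from the Hurwitz formula.
\end{proof}

\subsection{Proof of Theorem~\ref{Hilbert}}

\begin{lmm}\label{LinearSystem}
Let $S$ be a smooth projective surface with a linear system of dimension at least $n+1$ whose general member is integral of geometric genus $\gamma\geq1$. Then $\Irr(S^{[n]})\leq B(\gamma,n)$ and $\Fibgen(S^{[n]})\leq2n\gamma B(\gamma,n)$.
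\end{lmm}
\begin{proof}
Choose a general member $C_0$ and a general point $o\in C_0$. Choose a subsystem $\Delta\cong\PP^n$ which contains $C_0$ and consists of curves through $o$. Let $k=\CC(\Delta)$, and let $C$ be the normalization of the generic member of $\Delta$. Then $C$ has genus $\gamma$, and $o$ is a $k$-point of $C$ which is not a Weierstrass point. So $N=\cO_C((2n+\gamma-1)o)$ is nonspecial.

Exactly one member of $\Delta$ passes through $n$ general points of $S$. Hence the function field of $S^{[n]}$ is $k(C^{(n)})$. Proposition~\ref{Secants} now gives a dominant map $S^{[n]}\dashrightarrow\Delta\times\PP^n$ of degree at most $B(\gamma,n)$. Composing it with the projection of $\PP^n_k$ from a general $k$-point gives the required fibration into curves.
\end{proof}

\emph{Proof of (i).} Let $L$ be very ample on $S$. Both $\dim|tL|$ and the genus of a smooth member of $|tL|$ are equal to $t^2L^2/2+O(t)$. For the least $t$ with $\dim|tL|\geq n+1$, this genus is $n+O(\sqrt n)$. We conclude by Lemma~\ref{LinearSystem}.

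\emph{Proof of (ii).} Let $L$ be the ample generator and $t=\lceil\sqrt{n/(d-1)}\rceil$, so that $h^0(tL)=t^2(d-1)+2\geq n+2$. Let $\tilde S$ be the blow-up of $S$ at a point, with exceptional curve $e=K_{\tilde S}$. Let $\mu\geq0$ be the largest integer with $h^0(tL-\mu e)\geq n+2$, and let $M$ be the moving part of $|tL-\mu e|$.

If $|M|$ were composed with a pencil, its members would have at least $n+1$ moving components. This is impossible, since $\mathrm{Pic}(S)=\mathbb ZL$ and $t\leq n$. So the general member is integral. Its geometric genus is positive, as $S$ is not uniruled, and it is at most
\[h^0(K_{\tilde S}+M)-1\leq h^0\big(tL-(\mu-1)e\big)-1\leq h^0\big(tL-(\mu+1)e\big)+2\mu\leq n+2\mu+1 .\]

If an integral curve in $|rL|$ has a point of multiplicity $\nu$, the genus formula gives $\nu(\nu-1)\leq2dr^2$. Hence $\nu\leq r(\sqrt{2d}+1)$. Summing over the components of a curve in $|tL|$, we get
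\[\mu\leq t(\sqrt{2d}+1)\leq3\sqrt n+\sqrt{2d}+1 .\]
Thus $2\mu+1\leq9\sqrt n+3\sqrt d$. Since $B(\gamma,n)$ increases with $\gamma$, Lemma~\ref{LinearSystem} applied to $\tilde S$ concludes the proof.\hfill$\square$

\section{Zero-cycles on Hilbert schemes}\label{SectionCycles}

\begin{proof}[Proof of Theorem~\ref{Cycles}]
Put $X=S^{[n]}$, and let $\sigma$ be its symplectic form. We first recall the argument of Alzati and Pirola~\cite{AP} for the lower bound. Let $k=\Cyc(X)$, and let $z$ be a class as in the definition. The $k$-tuples of total class $z$ form a countable union of closed subvarieties of $X^k$, and one of them dominates the first factor. Let $\sigma_1,\dots,\sigma_k$ be the pull-backs of $\sigma$ to a desingularization of this subvariety.

By the theorem of Mumford and Roitman (see~\cite{Mumford}), we have $\sum_i\sigma_i^r=0$ for all $r\geq1$. The $\sigma_i$ commute, so by Newton's identities their elementary symmetric functions vanish. It follows that $\sigma_1^k=0$. Since $\sigma_1^n\neq0$, we get $k\geq n+1$.

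We now prove the upper bound. Let $o\in S$ be a point on a rational curve. By~\cite{BV}, its class in $\CH_0(S)$ does not depend on the choices. We use the following observation, as in~\cite{Maclean}: for a general $x\in S$ and every $i\geq1$, there is a point $y\in S$ with
\begin{equation}\label{Scaling}
i[x]+[y]=(i+1)[o].
\end{equation}
Indeed, $x$ lies on the image of a smooth curve $\Gamma$ of genus $1$. Some ample divisor on $S$ is a sum of rational curves, so some point of $\Gamma$ has image of class $[o]$. Taking this point as the origin of $\Gamma$, we let $y$ be the image of $-ix$.

Let $(x_1,\dots,x_n)\in S^n$ be general, and choose $y_i$ with $i[x_i]+[y_i]=(i+1)[o]$. Consider the following $n+1$ points of $S^n$:
\[p_0=(x_1,\dots,x_n),\qquad p_i=(o,\dots,o,y_i,x_{i+1},\dots,x_n)\quad(1\leq i\leq n).\]
We claim that in $\CH_0(S^n)$,
\[[p_0]+\dots+[p_i]=(i+1)\,[(o,\dots,o,x_{i+1},\dots,x_n)].\]
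This is clear for $i=0$. The passage from $i-1$ to $i$ is the relation (\ref{Scaling}), pushed forward along the embedding $u\mapsto(o,\dots,o,u,x_{i+1},\dots,x_n)$. For $i=n$ we obtain
\[[p_0]+\dots+[p_n]=(n+1)\,[(o,\dots,o)],\]
and the right-hand side does not depend on the $x_i$.

Finally, $\CH_0$ is a birational invariant of smooth projective varieties. The dominant rational map $S^n\dashrightarrow S^{[n]}$ therefore induces a homomorphism on $\CH_0$, and it sends the class of every point to the class of a point. Hence the general point $\{x_1,\dots,x_n\}$ of $S^{[n]}$ occurs in an effective cycle of degree $n+1$ of fixed class.
\end{proof}

\end{document}
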